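\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\one}{\mathbf{1}}

\title{\bf\Large The Optimal Berry Esseen Constant for Zero Bias Couplings, with Bounds for Size Biasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ have mean zero and variance one, and let $W^*$ have the $W$-zero biased distribution. For every coupling and every $A\ge 0$, the Kolmogorov distance from $W$ to the standard normal is shown to be at most
$\frac{5}{3\sqrt{2\pi}}A+\Prob(|W^*-W|>A)$,
and neither coefficient can be reduced. In particular, the best constant for bounded zero bias couplings is $5/(3\sqrt{2\pi})=0.6649\ldots$, where $2.03$ was known. Improved bounds are also given for general classes of non-smooth test functions and for size bias couplings. The results are applied to the combinatorial central limit theorem, exchangeable pairs and pattern counts.
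\end{abstract}

\section{Introduction}

This paper determines the best constant in the Berry Esseen bound that Stein's method provides for zero bias couplings. The bound obtained holds whether or not the coupling is bounded.

Stein's method \cite{Stein} compares a variable $W$ with a standard normal $Z$ by solving
\begin{equation}\label{stein}
f'(x)-xf(x)=h(x)-\E h(Z)
\end{equation}
for a test function $h$, and then estimating the expectation of the left side at $W$. Couplings are a common way to make this estimate. If $Y$ has mean zero and variance $\sigma^2\in(0,\infty)$, then $Y^*$ has the $Y$-zero biased distribution \cite{GRe} when
\begin{equation}\label{zb}
\E Yf(Y)=\sigma^2\E f'(Y^*)
\end{equation}
for all Lipschitz $f$. If $Y\ge0$ has mean $\mu\in(0,\infty)$, then $Y^s$ has the $Y$-size biased distribution when $\E Yf(Y)=\mu\E f(Y^s)$ for all $f$ for which these expectations exist; see \cite{GRi}. In both cases we write
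\[
W=\frac{Y-\E Y}{\sigma}\qquad\mbox{and}\qquad
\delta=\sup_{z\in\mathbb{R}}|\Prob(W\le z)-\Phi(z)|,
\]
where $\sigma^2=\mbox{Var}(Y)$ and $\Phi$ is the distribution function of $Z$. In the first case $W^*=Y^*/\sigma$ has the $W$-zero biased distribution.

Goldstein \cite[Theorem 1.1]{G05} proved that $|W^*-W|\le A\le1/12$ implies $\delta\le A(127+12A)$. Chen, Goldstein and Shao \cite[Theorem 5.1]{CGS} removed the restriction on $A$ and obtained
\begin{equation}\label{old}
\delta\le\Big(1+\frac1{\sqrt{2\pi}}+\frac{\sqrt{2\pi}}4\Big)A\le2.03A.
\end{equation}
This constant reappears in \cite{G22} and is, to our knowledge, the best so far. For unbounded couplings, Chen, Rai\v{c} and Th\`anh \cite[Theorem 3.2]{CRT} showed that, for every $A>0$,
\begin{equation}\label{crt}
\delta\le\Big(1+\frac{\sqrt{2\pi}}4\Big)\sqrt{\E(W^*-W)^2}+\frac{A}{\sqrt{2\pi}}+\Prob(|W^*-W|>A).
\end{equation}
Our main result has no moment term, and its constants are optimal.

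\begin{theorem}\label{main}
Let $W$ have mean zero and variance one, and let $W^*$, defined on the same space, have the $W$-zero biased distribution. Then for every $A\ge0$,
\begin{equation}\label{mainbound}
\delta\le c_*A+\Prob(|W^*-W|>A),\qquad\mbox{where}\quad c_*=\frac5{3\sqrt{2\pi}}<0.665.
\end{equation}
Both coefficients are best possible, in the following sense.
\begin{enumerate}
\item[(a)] For each $c<c_*$ there are arbitrarily small $A>0$ and couplings with $|W^*-W|\le A$ and $\delta>cA$.
\item[(b)] For each $c<1$ there is a coupling with $\delta>c\,\Prob(W^*\ne W)$.
\end{enumerate}
\end{theorem}

The theorem of \cite{G05} also covers classes ${\cal H}$ of non-smooth functions bounded by $1$. Put $h_r^+(x)=\sup_{|y|\le r}h(x+y)$ and $h_r^-(x)=\inf_{|y|\le r}h(x+y)$, and suppose that these functions are measurable and satisfy
\begin{equation}\label{class}
\E[h_r^+(Z)-h_r^-(Z)]\le ar\qquad\mbox{for all $r>0$ and $h\in{\cal H}$.}
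\end{equation}
Under further closure conditions on ${\cal H}$, the bound given there is $A(37+12A+112a)$. A short adaptation of the proof of (\ref{old}) improves it as follows.

\begin{theorem}\label{general}
Let $W$ and $W^*$ be as in Theorem \ref{main}, and let ${\cal H}$ be a class of measurable functions with $|h|\le1$ that satisfies (\ref{class}). Then for every $A\ge0$,
\[
\sup_{h\in{\cal H}}|\E h(W)-\E h(Z)|\le(a+3.26)A+4\Prob(|W^*-W|>A).
\]
\end{theorem}

Bounds for a size bias coupling with $|Y^s-Y|\le B$ involve the additional quantity
\[
\Delta=\sqrt{\mbox{Var}(\E(Y^s-Y\,|\,Y))}.
\]
Theorem 1.2 of \cite{G05} was sharpened to $\delta\le2\mu\Delta/\sigma^2+6\mu B^2/\sigma^3$ in \cite[Theorem 5.6]{CGS}; a variant appears in \cite{GP}. Passing through the zero biased distribution lowers both constants.

\begin{theorem}\label{size}
Let $Y\ge0$ have mean $\mu$ and variance $\sigma^2\in(0,\infty)$, and let $Y^s$, defined on the same space, have the $Y$-size biased distribution. If $|Y^s-Y|\le B$, then
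\[
\delta\le\frac56\,\frac{\mu\Delta}{\sigma^2}+1.34\,\frac{\mu B^2}{\sigma^3}.
\]
\end{theorem}

The proof of Theorem \ref{main} begins, as does that of (\ref{old}), by comparing $\Prob(W\le z)$ with $\Prob(W^*\le z+A)$. This shift costs $A/\sqrt{2\pi}$. The remaining error is $A$ times an integral against the density of $W^*$, and this integral would be at most about $2/(3\sqrt{2\pi})$ if that density were normal. The difficulty is to show that the non-normality of $W^*$ costs nothing, for any value of $A$. We bound its effect by a rearrangement and a second use of Stein's equation. We then cancel it against a gain that comes from the monotonicity of the distribution function of $W$.

Sections \ref{zeroapp} and \ref{sizeapp} contain applications, and the three theorems are proved in Section \ref{proofs}.

\section{Zero Biasing: Combinatorial Central Limit Theorems and Stein Couplings}\label{zeroapp}

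Theorem \ref{main} applies to any zero bias coupling already in the literature. Here is one instance.

\begin{corollary}
Let $n\ge3$, let $\{a_{ij}\}_{i,j=1}^n$ be a real array with zero row sums, and put $C=\max_{i,j}|a_{ij}|$. If $\pi$ is a uniform random permutation and $Y=\sum_ia_{i,\pi(i)}$ has variance $\sigma^2>0$, then $\delta\le5.32\,C/\sigma$.
\end{corollary}

\begin{proof}
A coupling with $|Y^*-Y|\le8C$ is constructed in \cite[Section 2.1]{G05}. Take $A=8C/\sigma$ in (\ref{mainbound}).
\end{proof}

With (\ref{old}) the same coupling gives $16.3\,C/\sigma$. Similarly, the coupling with $|Y^*-Y|\le4$ constructed in \cite{G22} for the lightbulb process, with an even number $n\ge4$ of bulbs, now gives $2.66/\sigma$ in place of $8.12/\sigma$.

The probability term in (\ref{mainbound}) extends the theorem to the Stein couplings of Chen and R\"ollin \cite{CR}, under a sign condition. The change of measure used below is that of \cite{GRe} and \cite[Lemma 2.1]{G22}.

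\begin{corollary}\label{coupling}
Let $W$ have mean zero and variance one. Suppose that $R$ and $D$ are random variables with $RD\ge0$ and
$\E Wf(W)=\E R(f(W+D)-f(W))$ for all Lipschitz $f$. Then for every $A\ge0$,
\[
\delta\le c_*A+\tfrac12\E\big|1-\E(RD\,|\,W)\big|+\E\big[|R|(|D|-A)^+\big].
\]
\end{corollary}

\begin{proof}
Taking $f(x)=x$ gives $\E RD=1$. Let $U$ be uniform on $[0,1]$ and independent of $(W,R,D)$, and put $d\Prob^\dagger=RD\,d\Prob$. By (\ref{zb}), the law of $W+UD$ under $\Prob^\dagger$ is the zero biased version of the law of $W$ under $\Prob$. Moreover,
\[
\Prob^\dagger(U|D|>A)=\E\big[|R|(|D|-A)^+\big].
\]
The laws of $W$ under $\Prob$ and $\Prob^\dagger$ are at total variation distance $\frac12\E|1-\E(RD|W)|$. Join them by a maximal coupling and apply (\ref{mainbound}).
\end{proof}

For an exchangeable pair with $\E(W'|W)=(1-\lambda)W$ and $\lambda>0$, the corollary applies with $D=W'-W$ and $R=D/(2\lambda)$.

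\section{Size Biasing: Monotone Couplings and Patterns}\label{sizeapp}

For couplings with $0\le Y^s-Y\le B$, Goldstein and Zhang \cite[Theorem 2.1]{GZ} proved that
$\delta\le\mu\Delta/\sigma^2+0.82\mu B^2/\sigma^3+B/\sigma$.
Theorem \ref{main} removes the middle term and reduces the other two.

\begin{corollary}
In the setting of Theorem \ref{size}, if $0\le Y^s-Y\le B$ then
\[
\delta\le\frac{\mu\Delta}{2\sigma^2}+c_*\frac B\sigma.
\]
\end{corollary}

\begin{proof}
Use Corollary \ref{coupling} with $R=\mu/\sigma$, $D=(Y^s-Y)/\sigma$ and $A=B/\sigma$. The variable $\E(RD|W)$ has mean $1$ and standard deviation $\mu\Delta/\sigma^2$.
\end{proof}

Couplings for pattern counts need not be monotone, and there Theorem \ref{size} applies. For example, let $Y$ be the sum of a fixed $[0,1]$-valued function over the $n$ windows of length $l$ in a cyclic sequence of $n$ i.i.d.\ variables. By \cite[Section 3]{G05} one may take $B=2l-1$ and $\Delta\le(2l-1)\sqrt{(6l-5)/n}$. Hence, whenever $\sigma>0$,
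\[
\delta\le\frac{\mu(2l-1)}{\sigma^2}\left(\frac56\sqrt{\frac{6l-5}n}+1.34\,\frac{2l-1}\sigma\right).
\]

\section{Proofs of Theorems \ref{main}, \ref{general} and \ref{size}}\label{proofs}

Let $\phi$ be the standard normal density, and put $\bPhi=1-\Phi$ and $\phi_0=\phi(0)=0.398942\ldots$, so that $c_*=5\phi_0/3$. Let $F$ and $G$ be the distribution functions of $W$ and $W^*$. By \cite[Lemma 2.1]{GRe}, $W^*$ has density
\[
p(x)=\E[W\one(W>x)].
\]
This density is nondecreasing to the left of $0$ and nonincreasing to the right, and its maximum is $p(0)=\E|W|/2\le1/2$.

For real $x$ define
\begin{equation}\label{defm}
m(x)=\frac{x\bPhi(x)}{\phi(x)}\qquad\mbox{and}\qquad
\ell(x)=1-m(x)=\int_0^\infty ue^{-xu-u^2/2}\,du.
\end{equation}
The integral shows that $\ell$ is positive, decreasing and log-convex. Thus $m$ is increasing and concave, with $m(0)=0$, $m(\infty)=1$ and $m'(\infty)=0$. We shall use the values
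\begin{equation}\label{values}
\begin{gathered}
m(1)=0.6556\ldots,\qquad m'(1)=2m(1)-1=0.3113\ldots,\\
\int_0^\infty m'(x)\phi(x)\,dx=\int_0^\infty x^2\bPhi(x)\,dx=\frac23\phi_0.
\end{gathered}
\end{equation}

Let $f_y$ be the bounded solution of (\ref{stein}) for $h=\one_{(-\infty,y]}$. Its explicit form \cite[Lemma 2.2]{CGS} shows that $g_y(x)=xf_y(x)$ is given by
\[
g_y(x)=\begin{cases}-\bPhi(y)\,m(-x),&x\le y,\\ \Phi(y)\,m(x),&x\ge y.\end{cases}
\]
Hence $k_y=g_y'$ is a bounded probability density, increasing on $(-\infty,y)$ and decreasing on $(y,\infty)$. Evaluating (\ref{stein}) at $W^*$ and using (\ref{zb}) gives
\begin{equation}\label{identity}
G(y)-\Phi(y)=\E g_y(W)-\E g_y(W^*)=\int k_y(x)\big(G(x)-F(x)\big)\,dx.
\end{equation}

\subsection{Proof of the bound in Theorem \ref{main}}

It suffices to treat $A>0$, since the case $A=0$ follows on letting $A\downarrow0$. Put
\[
\epsilon_+=\Prob(W-W^*>A),\qquad\epsilon_-=\Prob(W^*-W>A),\qquad\epsilon=\epsilon_++\epsilon_-.
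\]
The coupling enters only through the inequalities
\begin{equation}\label{levy}
G(x-A)-\epsilon_+\le F(x)\le G(x+A)+\epsilon_-.
\end{equation}
Throughout this subsection,
\[
\tau=\min\Big(\frac14,\,A+\frac43\epsilon\Big),\qquad
\beta=\frac12-\frac23\phi_0-\frac\tau4,\qquad
c_1=c_*-\frac12,\qquad\rho(y)=e^{-y^2/\pi}.
\]
Note that $0.17153<\beta<0.23404$ and $c_1=0.1649\ldots$.

\begin{lemma}\label{conc}
For every $y$ and every interval $I$ of length $2s$,
\[
\int_Ik_y(x)\,dx\le1-\rho(y)+\rho(y)m(s).
\]
\end{lemma}

\begin{proof}
Since $k_y$ is unimodal, we may assume that $I=[x-s,x+s]$ contains $y$. By the arithmetic-geometric mean inequality and the log-convexity of $\ell$,
\[
\int_Ik_y=1-\Phi(y)\ell(s+x)-\bPhi(y)\ell(s-x)\le1-2\sqrt{\Phi(y)\bPhi(y)}\;\ell(s).
\]
Now use P\'olya's inequality \cite{Polya}, $(2\Phi(y)-1)^2\le1-e^{-2y^2/\pi}$, which holds because a centered square has no more Gaussian measure than the centered disc of equal area. It is equivalent to $2\sqrt{\Phi(y)\bPhi(y)}\ge\rho(y)$.
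\end{proof}

For $0<t<p(0)$ the set $I_t=\{x:p(x)>t\}$ is an interval containing $0$. Write $2s_t$ for its length, so that $\int_0^{p(0)}2s_t\,dt=1$, and define
\[
M=\int_0^{p(0)}m(s_t)\,dt.
\]
For the normal density this quantity equals $2\phi_0/3$. The next lemma bounds the excess over that value.

\begin{lemma}\label{Mbound}
$M\le\frac23\phi_0+\frac\tau4$.
\end{lemma}

\begin{proof}
By concavity,
\begin{equation}\label{tangent}
m(x)\le m(1)-m'(1)+m'(1)x.
\end{equation}
Since $p(0)\le1/2$, this gives $M\le m(1)/2<\frac23\phi_0+\frac1{16}$, which settles the case $\tau=1/4$. Assume from now on that $\tau=A+4\epsilon/3<1/4$.

For $r\ge0$ we have $m(r)=\int_0^\infty\min(s,r)|m''(s)|\,ds$. Therefore
\begin{equation}\label{MQ}
M=\frac12\int_0^\infty|m''(s)|Q(s)\,ds,\qquad\mbox{where}\quad Q(s)=\int_0^{p(0)}2\min(s,s_t)\,dt.
\end{equation}
Fix $s>0$. The intervals $I_t$ are nested. So there is an interval $J=[x_1,x_2]$ of length $2s$, with $x_1\le0\le x_2$, such that $J\cap I_t$ has length $2\min(s,s_t)$ for every $t$. Then $Q(s)=\Prob(W^*\in J)$. Put
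\[
\alpha_1=\Phi(x_1),\qquad\alpha_2=\bPhi(x_2),\qquad\nu=1-\alpha_1-\alpha_2,\qquad q=g_{x_2}-g_{x_1}.
\]
We have $\nu\le2\Phi(s)-1$ and, by (\ref{identity}),
\begin{equation}\label{Qnu}
Q(s)-\nu=\int q'(x)\big(G(x)-F(x)\big)\,dx.
\end{equation}

Outside $J$, $q(x)=\nu m(|x|)$. On $J$,
\[
q(x)=\nu-1+\alpha_1\ell(x)+\alpha_2\ell(-x),
\]
which is convex and vanishes at $0$. Hence $q$ decreases from $\nu$ to a minimum $-d\le0$, attained at some $x_0\in J$, and then increases to $\nu$. Comparing the convex function $q$ with the concave function $\nu m(|x|)$ on $[x_1,0]$ and on $[0,x_2]$ shows that
\begin{equation}\label{qm}
q(x)\le\nu m(|x|)\qquad\mbox{for all $x$.}
\end{equation}

Since $\ell(x_0)\ell(-x_0)\ge\ell(0)^2=1$, we have $\nu+d\le1-2\sqrt{\alpha_1\alpha_2}$. The function $\bPhi-2\phi^2$ has derivative $\phi(v)(4v\phi(v)-1)<0$ and vanishes at $+\infty$, so it is positive. It follows that the derivative of $\sqrt{2\bPhi}$ is at least $-1/2$, and so $\sqrt{2\bPhi(v)}\ge(1-v/2)^+$ for $v\ge0$. Consequently
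\begin{equation}\label{nud}
\nu+d\le1-(1-|x_1|/2)^+(1-x_2/2)^+\le\min(1,s).
\end{equation}

Write $q+d=q_++q_-$, where $q_+=(q+d)\one_{(x_0,\infty)}$ and $q_-=(q+d)\one_{(-\infty,x_0)}$. These two functions are nonnegative, Lipschitz and monotone, and each has total variation $\nu+d$. In (\ref{Qnu}), apply the left inequality of (\ref{levy}) where $q'\ge0$ and the right one where $q'\le0$. Using (\ref{zb}) and then (\ref{qm}),
\begin{align*}
Q(s)-\nu&\le\epsilon(\nu+d)+\int_0^A\E\big[q_+'(W^*+r)-q_-'(W^*-r)\big]\,dr\\
&=\epsilon(\nu+d)+\int_0^A\E\big[Wq_+(W+r)-Wq_-(W-r)\big]\,dr\\
&\le\epsilon(\nu+d)+\int_0^A\E\big[|W|\big(d+\nu m(|W|+r)\big)\big]\,dr.
\end{align*}
By (\ref{tangent}) and $\E|W|\le\E W^2=1$, the last expectation is at most $d+\nu(m(1)+m'(1)r)$. Since $m(1)+m'(1)A/2<0.7$, we obtain from (\ref{nud}) that
\begin{align*}
Q(s)&\le(1-0.3A)\nu+(A+\epsilon)(\nu+d)\\
&\le(1-0.3A)(2\Phi(s)-1)+(A+\epsilon)\min(1,s).
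\end{align*}
Substituting in (\ref{MQ}), integrating by parts and using (\ref{values}),
\[
M\le(1-0.3A)\,\frac23\phi_0+(A+\epsilon)\frac{m(1)}2\le\frac23\phi_0+\frac A4+\frac\epsilon3,
\]
because $m(1)/2-\phi_0/5<0.249$ and $m(1)/2<1/3$.
\end{proof}

\begin{lemma}\label{shift}
For every $y$,
\begin{equation}\label{Sbound}
\int k_y(x)\big(G(x)-G(x-A)\big)\,dx\le A\Big(\frac12-\beta\rho(y)\Big),
\end{equation}
and
\begin{equation}\label{Gbound}
G(y)\le\Phi(y)+A\Big(\frac12-\beta\rho(y)\Big)+\epsilon_+.
\end{equation}
\end{lemma}

\begin{proof}
By Lemmas \ref{conc} and \ref{Mbound}, for every $r$,
\[
\E k_y(W^*+r)=\int_0^{p(0)}\!\!\int_{I_t+r}k_y(x)\,dx\,dt\le\frac{1-\rho(y)}2+\rho(y)M\le\frac12-\beta\rho(y).
\]
Integrating over $r\in[0,A]$ gives (\ref{Sbound}). Then (\ref{Gbound}) follows from (\ref{identity}) and (\ref{levy}).
\end{proof}

The next lemma measures the gain that will cancel the term $\tau/4$ in $\beta$. It is a statement about the normal distribution alone.

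\begin{lemma}\label{gain}
Let $0<A\le5/6$, $z\in\mathbb{R}$ and $y=z+A$, and put
\[
\Psi(x)=A\big(c_1+\beta\rho(x-A)\big)+\Phi(z)-\Phi(x-A)+\epsilon.
\]
Then
\[
\int_z^yk_y(x)\Psi(x)\,dx\ge\Phi(y)-\Phi(z)-A\big(c_1+\beta\rho(y)\big).
\]
\end{lemma}

\begin{proof}
Put
\[
\xi=z+\frac A2,\qquad\lambda=2\phi_0+\frac A{16},\qquad\tau_0=\min\Big(A,\frac14\Big),\qquad w=\frac\tau3-\frac{\tau_0}{21},
\]
and note that $0<\tau_0\le\tau\le1/4$.

\medskip\noindent{\em Step 1.} We first show that
\begin{equation}\label{step1}
\frac1A\int_z^yk_y(x)\Psi(x)\,dx\ge w\exp\Big(\lambda\xi-\frac{13}{16}\xi^2\Big).
\end{equation}
Jensen's inequality gives
\begin{align*}
\bPhi(y)&=\tfrac12e^{-y^2/2}\,\E e^{-y|Z|}\ge\tfrac12e^{-y^2/2-2\phi_0y},\\
m'(-x)&=\int_0^\infty u^2e^{xu-u^2/2}\,du\ge\frac{e^{4\phi_0x}}{2\phi_0}.
\end{align*}
Hence, for $x<y$,
\[
k_y(x)\ge\frac1{4\phi_0}\exp\Big(4\phi_0x-2\phi_0y-\frac{y^2}2\Big).
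\]
Let $\theta=c_1+\beta=\phi_0-\tau/4$. Then $\theta\ge5\phi_0/6$ and $\beta/\theta\le1-c_1/\phi_0<\pi/5$. By Jensen's inequality again, $c_1+\beta\rho(v)\ge\theta e^{-v^2/5}$. So for $z<x<y$,
\[
\Psi(x)\ge A\theta e^{-(x-A)^2/5}+\phi_0\int_{x-A}^ze^{-v^2/2}\,dv+\epsilon.
\]

Multiply these two lower bounds and apply Jensen's inequality to each of the three resulting integrals. The first and third are over $z<x<y$. The second is over the triangle $\{z<x<y,\ x-A<v<z\}$ of area $A^2/2$. Under the uniform distribution on this triangle, $x$ has mean $\xi-A/6$, while $v$ has mean $\xi-5A/6$ and variance $A^2/18$. We obtain
\[
\frac1A\int_z^yk_y\Psi\ge\frac{5A}{24}e^{L_1}+\frac A8e^{L_2}+\frac\epsilon{4\phi_0}e^{L_0},
\]
where
\begin{align*}
L_0&=2\phi_0\xi-\phi_0A-\tfrac12(\xi+A/2)^2,\\
L_1&=L_0-\tfrac15\big((\xi-A)^2+A^2/12\big),\\
L_2&=L_0-\tfrac23\phi_0A-\tfrac12\big((\xi-5A/6)^2+A^2/18\big).
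\end{align*}
Let $L=(5L_1+3L_2)/8$. Then $L\le L_0$, and
\[
L=-\frac54\phi_0A-\frac{77}{192}A^2+\lambda\xi-\frac{13}{16}\xi^2.
\]
By convexity of the exponential, the left side of (\ref{step1}) is at least $(A/3+\epsilon/(4\phi_0))e^L$. It remains to check that
\begin{equation}\label{wcheck}
\Big(\frac A3+\frac\epsilon{4\phi_0}\Big)\chi(A)\ge w,\qquad\mbox{where}\quad\chi(A)=\exp\Big(-\frac54\phi_0A-\frac{77}{192}A^2\Big).
\end{equation}
We have $\chi(1/4)=0.860\ldots>6/7$. If $A\le1/4$, the left side of (\ref{wcheck}) is therefore at least
\[
\frac{2A}7+\frac{4\epsilon}9=\frac13\Big(A+\frac43\epsilon\Big)-\frac A{21}\ge w.
\]
If $1/4\le A\le5/6$, then $w=1/14$. The function $A\chi(A)$ is increasing on this range, because $\frac54\phi_0+\frac{77}{96}A<\frac65\le\frac1A$. Thus $A\chi(A)/3\ge1/14$, and (\ref{wcheck}) holds again.

\medskip\noindent{\em Step 2.} Next we bound the normal increment. On $[0,A/2]$ the function $\cosh(\xi t)$ is nondecreasing and $e^{-t^2/2}$ is decreasing. By Chebyshev's integral inequality,
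\begin{align*}
\frac{\Phi(y)-\Phi(z)}A&=\phi(\xi)\,\frac2A\int_0^{A/2}\cosh(\xi t)e^{-t^2/2}\,dt\\
&\le\phi(\xi)\,e^{\xi^2A^2/24}\Big(1-\frac{A^2}{24}+\frac{A^4}{640}\Big)\le\phi_0e^{-K},
\end{align*}
where $K=0.47\xi^2+A^2/25$. Here we used $(\sinh u)/u\le e^{u^2/6}$ and $A\le5/6$.

\medskip\noindent{\em Step 3.} By the first two steps, the lemma follows once we show that
\begin{equation}\label{step3}
e^K\Big(c_1+\beta e^{-y^2/\pi}+we^{\lambda\xi-13\xi^2/16}\Big)-\phi_0\ge0.
\end{equation}
Multiply out and apply $e^u\ge1+u$ to each of the three terms. Since $y=\xi+A/2$ and
\[
c_1+\beta+w=\phi_0+\frac\tau{12}-\frac{\tau_0}{21}\ge\phi_0,
\]
the left side of (\ref{step3}) is at least $C_0+C_1\xi+C_2\xi^2$, where
\begin{align*}
C_0&=\frac\tau{12}-\frac{\tau_0}{21}+\Big(\frac{\phi_0}{25}-\frac\beta{4\pi}\Big)A^2,\\
C_1&=w\lambda-\frac{\beta A}\pi,\qquad\qquad C_2=0.47\phi_0-\frac\beta\pi-\frac{13}{16}w.
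\end{align*}
We claim that
\begin{equation}\label{coeffs}
C_0\ge\frac\tau{12}-0.049\tau_0,\qquad0\le C_1\le0.272\tau-0.093\tau_0,\qquad C_2\ge0.065.
\end{equation}

The coefficient of $A^2$ in $C_0$ always exceeds $-0.003$, and it is positive when $\tau=1/4$. As $A^2\le\tau_0/4$ for $A\le1/4$, and $\tau=1/4$ otherwise, the first claim follows.

For $A\le1/4$, the second claim follows from $A=\tau_0$, $0.79<\lambda<0.814$ and $0.0546<\beta/\pi<0.075$. For $1/4\le A\le5/6$, the quantities $\tau,\tau_0,w$ and $\beta$ are constant. There $C_1$ is a decreasing affine function of $A$, and its value at $A=5/6$ exceeds $0.015$. So the second claim holds on this range too.

Finally, $w\le\tau/3$ gives $C_2\ge0.113-0.192\tau\ge0.065$, which completes (\ref{coeffs}).

Put $t=\tau_0/\tau\in(0,1]$. By (\ref{coeffs}) and $\tau\le1/4$,
\[
C_0-\frac{C_1^2}{4C_2}\ge\tau\left(\frac1{12}-0.049t-\frac{(0.272-0.093t)^2}{1.04}\right).
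\]
The expression in parentheses is concave in $t$. It exceeds $0.012$ at $t=0$ and $0.003$ at $t=1$, so it is positive on $[0,1]$. This proves (\ref{step3}).
\end{proof}

\begin{proof}[Proof of (\ref{mainbound})]
Since $-W^*$ has the $(-W)$-zero biased distribution, it suffices to bound $F(z)-\Phi(z)$ from above. Suppose, for a contradiction, that
\begin{equation}\label{contra}
F(z)-\Phi(z)>c_*A+\epsilon\qquad\mbox{for some $z$.}
\end{equation}

We first note that $F(z)-\Phi(z)\le0.55$. This is clear for $z\ge0$. For $z=-x<0$, Cantelli's inequality gives $F(z)\le1/(1+x^2)$, which suffices when $x\ge1$. It also gives
\[
F(z)-\Phi(z)\le\frac12+0.4x-\frac{x^2}{1+x^2}.
\]
The right side is at most $1/2$ for $1/2\le x\le1$, and at most $1/2+0.4x-0.8x^2\le0.55$ for $x\le1/2$. Hence (\ref{contra}) forces $A<5/6$.

Let $y=z+A$ and $V(x)=F(x)-G(x-A)+\epsilon_+$. By (\ref{levy}), $V\ge0$ everywhere. For $z<x<y$ we have $F(x)\ge F(z)$. Combining this with (\ref{contra}), and with (\ref{Gbound}) at the point $x-A$, gives $V(x)\ge\Psi(x)$. Therefore, by (\ref{identity}), (\ref{Sbound}) and Lemma \ref{gain},
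\begin{align*}
G(y)-\Phi(y)&=\int k_y(x)\big(G(x)-G(x-A)\big)\,dx+\epsilon_+-\int k_y(x)V(x)\,dx\\
&\le A\Big(\frac12-\beta\rho(y)\Big)+\epsilon_+-\int_z^yk_y(x)\Psi(x)\,dx\\
&\le c_*A+\epsilon_+-\big(\Phi(y)-\Phi(z)\big).
\end{align*}
Now (\ref{levy}) yields $F(z)\le G(y)+\epsilon_-\le\Phi(z)+c_*A+\epsilon$, contradicting (\ref{contra}).
\end{proof}

\subsection{Proof of optimality in Theorem \ref{main}}

Any sufficiently small multiple of a smooth, compactly supported function can be realized as $G-F$.

\begin{lemma}\label{construct}
Let $u$ be smooth with compact support. For all sufficiently small $t>0$ there is a variable $W$, with mean zero and variance one, such that $G-F=tu$ and $p(x)=\phi(x)(1+O(t))$ uniformly in $x$. For this variable,
\begin{equation}\label{exact}
F(z)-\Phi(z)=t\left(\int k_z(x)u(x)\,dx-u(z)\right).
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
p(x)=\phi(x)\left(b_t+t\int_0^x\frac{vu'(v)}{\phi(v)}\,dv\right),
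\]
with the constant $b_t$ chosen so that $\int p=1$. The integral in parentheses is bounded in $x$. Hence both $p$ and $p-tu'$ equal $\phi(1+O(t))$ uniformly, and for small $t$ both are probability densities.

Let $W$ have density $p-tu'$. Since $p'(x)=-x(p(x)-tu'(x))$, we have $\E[W\one(W>x)]=p(x)$. It follows that $\E W=0$, that $\E W^2=\int p=1$, and that $p$ is the density of $W^*$. Thus $G-F=tu$, and (\ref{exact}) follows from (\ref{identity}).
\end{proof}

For (a), take $u=\psi\phi$, where $\psi$ is smooth and compactly supported, $|\psi|\le1$ and $\psi(0)=-1$. For $0<A\le2t$, both $G(x+A)-G(x)$ and $G(x)-G(x-A)$ equal $A\phi(x)(1+O(t))$, uniformly on the support of $u$. Off that support $F=G$. So for a suitable $A=t(1+O(t))$,
\[
G(x-A)\le F(x)\le G(x+A)\qquad\mbox{for all $x$,}
\]
and the quantile coupling satisfies $|W^*-W|\le A$. By (\ref{exact}),
\[
\frac{F(0)-\Phi(0)}A\longrightarrow\phi_0+\int k_0(x)\psi(x)\phi(x)\,dx\qquad\mbox{as $t\downarrow0$.}
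\]
Now let $\psi$ tend to $1$ almost everywhere. By dominated convergence and (\ref{values}), the right side tends to $\phi_0+\frac23\phi_0=c_*$.

For (b), take $u=-\psi$, where $\psi\ge0$ is smooth and unimodal, has maximum $\psi(0)=1$, and is supported in $[-r,r]$. The total variation distance between $W$ and $W^*$ is $\frac t2\int|\psi'|=t$. A maximal coupling therefore has $\Prob(W^*\ne W)=t$. By (\ref{exact}), $\delta\ge t(1-\int k_0\psi)$, and $\int k_0\psi\to0$ as $r\downarrow0$. \qed

\subsection{Proof of Theorem \ref{general} (general test functions)}

Let $\epsilon=\Prob(|W^*-W|>A)$. For any measurable $h$ with $|h|\le1$, the bounded solution of (\ref{stein}) is
\[
f(x)=\frac{\bPhi(x)}{\phi(x)}\int_{-\infty}^xh\phi-\frac{\Phi(x)}{\phi(x)}\int_x^\infty h\phi.
\]
By \cite[Lemma 2.3]{CGS},
\begin{equation}\label{fbounds}
0<f_y\le\sqrt{2\pi}/4\qquad\mbox{and}\qquad|f_y'|\le1,
\end{equation}
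so that $|f(x)|\le2f_x(x)\le\sqrt{\pi/2}$. Also
\[
\E h(Z)-xf(x)=\ell(x)\int_{-\infty}^xh\phi+\ell(-x)\int_x^\infty h\phi.
\]
Since $\ell(x)\Phi(x)+\ell(-x)\bPhi(x)=1$, the right side is an average of values of $h$. Therefore $|xf(x)-\E h(Z)|\le1$ and $|f'|\le2$.

It follows that $|Wf(W)-W^*f(W^*)|$ is always at most $2$, and is at most $A(2|W|+\sqrt{\pi/2})$ when $|W^*-W|\le A$. Hence
\[
|\E h(W^*)-\E h(Z)|=\big|\E[Wf(W)-W^*f(W^*)]\big|\le3.26A+2\epsilon.
\]
For $h\in{\cal H}$, apply this to $h_A^+$ and use (\ref{class}):
\[
\E h(W)\le\E h_A^+(W^*)+2\epsilon\le\E h_A^+(Z)+3.26A+4\epsilon\le\E h(Z)+(a+3.26)A+4\epsilon.
\]
The lower bound follows in the same way from $h_A^-$. \qed

\subsection{Proof of Theorem \ref{size} (size biasing)}

Put $R=\mu/\sigma$, $D=(Y^s-Y)/\sigma$, $A=B/\sigma$ and $\gamma=RA^2=\mu B^2/\sigma^3$. Then
\[
\E Wf(W)=R\,\E[f(W+D)-f(W)]
\]
for Lipschitz $f$. In particular $R\,\E D=1$, and so $A\le\gamma$. Let $U$ be uniform on $[0,1]$ and independent of $(W,D)$. By (\ref{zb}), the $W$-zero biased distribution function is $G(x)=R\,\E[D\one(W+UD\le x)]$. Define
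\[
\widetilde F(x)=R\,\E[D\one(W\le x)],\qquad H=\widetilde F-G,\qquad\eta=\tfrac12\E|1-R\,\E(D|W)|\le\frac{\mu\Delta}{2\sigma^2}.
\]
Considering the two signs of $D$ separately, we see that
\[
H(x)=R\,\E[|D|\one(x\in S)]\ge0,
\]
where $S$ is the interval with endpoints $W$ and $W+UD$, closed on the left and open on the right.

The function $F-\widetilde F$ is the distribution function of a signed measure with total mass $0$ and total variation $2\eta$. Its oscillation is therefore at most $\eta$. By (\ref{identity}), $F(z)-\Phi(z)=(F-G)(z)-\int k_z(F-G)$, and hence
\begin{equation}\label{twosided}
-\eta-\int k_z(x)H(x)\,dx\le F(z)-\Phi(z)\le\eta+H(z).
\end{equation}

Let $\kappa_+=\sup(F-\Phi)$ and $\kappa_-=\sup(\Phi-F)$. As in \cite{GZ}, the bounds (\ref{fbounds}) give
\[
\int k_zH=R\,\E\big[|D|\,|g_z(W+UD)-g_z(W)|\big]\le\frac\gamma2\Big(\E|W|+\frac{\sqrt{2\pi}}4\Big)\le0.814\gamma.
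\]
Thus $\kappa_-\le\eta+0.814\gamma$.

For $t\ge0$, the monotonicity of $F$ and (\ref{twosided}) give
\begin{equation}\label{avg}
F(z)-\Phi(z)\le\eta+H(z+t)+\phi_0t.
\end{equation}
The interval $S$ has length at most $UA$ and lies within distance $A\le\gamma$ of $W$. Therefore
\[
\int_z^{z+2\gamma}H(x)\,dx\le\frac\gamma2\,\Prob(z-\gamma\le W\le z+3\gamma)\le\frac\gamma2(4\phi_0\gamma+\kappa_++\kappa_-).
\]
Averaging (\ref{avg}) over $t\in[0,2\gamma]$ and taking the supremum over $z$ yields
\[
\kappa_+\le\eta+2\phi_0\gamma+\frac{\kappa_++\kappa_-}4.
\]
Inserting the bound on $\kappa_-$ gives $\kappa_+\le\frac53\eta+1.34\gamma$, and the theorem follows. \qed

\section{Remarks}

Theorem \ref{main} identifies the best constant for half lines. For indicators of intervals the best constant is not determined here. When $|W^*-W|\le A$, the theorem gives the bound $1.33A$, compared with $4.06A$ from (\ref{old}) and $A(216+12A)$ in \cite{G05}. In the other direction, the construction in part (a), applied to $[-s,s]$, shows that the constant is at least
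\[
2\phi(s)+\int|k_s-k_{-s}|\phi=\frac23(s^2+5)\phi(s)-\frac83\phi_0\bPhi(s),
\]
which exceeds $0.90$ at $s=1/2$. No optimality is claimed for the constants in Theorems \ref{general} and \ref{size} or in the applications.

The optimality in Theorem \ref{main} concerns bounds that use only $A$ and $\Prob(|W^*-W|>A)$. Further information about the coupling can help. For a given $A$, the bound (\ref{crt}) is smaller than (\ref{mainbound}) when $\sqrt{\E(W^*-W)^2}$ is below about $0.16A$. Also, $c_*$ refers to all zero bias couplings, and should not be confused with the classical Berry Esseen constant for independent sums, for which see \cite{HC}.

\end{document}
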